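\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\we}{\wedge}
\newcommand{\CG}{\mathrm{CG}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}

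\begin{document}

\title[Recognizing the Cayley Grassmannian]{Recognizing the Cayley Grassmannian by its Minimal Rational Tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lines through a general point of the Cayley Grassmannian form the balanced sextic scroll, and the same is true for general linear sections of $\Gr(2,8)$ of codimension four. We prove that a Fano manifold of Picard number one with this variety of minimal rational tangents is the Cayley Grassmannian if and only if the scroll splits along some divisor, or equivalently, the conic of its rulings is ramified. If instead the scroll stays irreducible and spans the tangent space along every divisor, the manifold is a linear section of $\Gr(2,8)$.
\end{abstract}

\maketitle

\section{Introduction}

A complex Fano manifold $X$ of Picard number one is covered by minimal rational curves. The directions of these curves at a general point $x$ form a projective variety $\cC_x\subset\PP(T_xX)$, the \emph{variety of minimal rational tangents}, or VMRT. The recognition problem of Hwang and Mok asks whether a given model is determined by the projective type of $\cC_x$. The answer is known to be positive for
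\begin{itemize}
\item Hermitian symmetric spaces and homogeneous contact manifolds \cite{Mok};
\item all rational homogeneous spaces attached to a long simple root \cite{HH};
\item symplectic and odd symplectic Grassmannians \cite{HL21};
\item the $G_2$-horospherical manifold \cite{HLG}.
\end{itemize}
In these cases one shows that the geometric structure defined by the varieties $\cC_x$ is flat.

The non-homogeneous symmetric varieties of Picard number one, described by Ruzzi \cite{Ru}, are natural models for which this structure is curved; see \cite{HLc,Liu} for the local theory. We are concerned with the \emph{Cayley Grassmannian}
\[
\CG=\{U\in\Gr(3,7);\ \Phi(u,u',u'',\cdot)=0\text{ for all }u,u',u''\in U\},
\]
where $\Phi$ is a general four-form on $\C^7$. It is a Fano eightfold of Picard number one and index four which compactifies $G_2/SO_4$, see \cite{Ma,BM}. Its VMRT is the scroll $S(3,3)\subset\PP^7$, that is, $\PP^1\times\PP^1$ embedded by $\cO(1,3)$.

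Taken literally, the recognition problem for $\CG$ has a negative answer, for the elementary reason that general linear sections of $\Gr(2,8)$ of codimension four have the same VMRT. Our aim is to find the missing invariant and to prove the corresponding recognition theorem.

Fix a family of minimal rational curves on $X$. We say that $X$ has a \emph{scroll structure of type $(p,d)$} if, for general $x$, the variety $\cC_x$ is a smooth rational normal scroll of dimension $p\ge2$ and degree $d\ge3$ which spans $\PP(T_xX)$. Then $n=\dim X=p+d$. The rulings of the scroll over the generic point are parametrized by a conic $\Gamma$ over the field $\C(X)$. It is \emph{ramified} along a prime divisor $D\subset X$ if it does not extend to a smooth conic over $\cO_{X,D}$.

For a general point $x\in D$, let $\cC^D_x$ be the closure of the set of directions at $x$ of those standard members of the family which are not contained in $D$. (Standard curves are recalled in Section \ref{S:curves}.) The structure \emph{splits along $D$} if $\cC^D_x$ is reducible, and it \emph{spans along $D$} if $\cC^D_x$ spans $\PP(T_xX)$.

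Our main result is Theorem \ref{T:main}. It says that a manifold $X$ with the VMRT $S(3,3)$ is isomorphic to $\CG$ if and only if the structure splits along some divisor, and if and only if $\Gamma$ is ramified along some divisor. Thus $\CG$ is recognized by its VMRT viewed as a variety over the function field. Moreover, $\CG$ and the linear sections of $\Gr(2,8)$ are the only examples which span along all divisors. We do not know whether the spanning assumption can be dropped from the last statement.

Here is the plan of the text. Section \ref{S:curves} collects the facts on minimal rational curves which we need, among them Mok's parallel transport of the second fundamental form.

Section \ref{S:flat} applies to scroll structures of any type. We show that if the scrolls degenerate in a controlled way along divisors, then a natural bundle of one-jets is trivial on the minimal curves. As in Ward's twistor construction \cite{Wa}, this produces a connection. The connection is flat and gives a map from $X$ to a Grassmannian.

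Sections \ref{S:nosplit} and \ref{S:split} treat the two possible behaviours. Without splitting we obtain linear sections of Grassmannians of lines. With splitting, an estimate for the order of a Wronskian leaves only one kind of degeneration, and this leads to $\CG$. The results are put together in Section \ref{S:main}. The linear algebra of four-forms is explained in the appendix.

\section{Minimal rational curves with scrolls of tangents}\label{S:curves}

Throughout, $X$ is a Fano manifold of Picard number one with a scroll structure of type $(p,d)$. An open subset is \emph{big} if its complement has codimension at least two. Big open subsets of $X$ are simply connected and have the Picard group $\Z$.

A member $f\colon\PP^1\to X$ of the family is \emph{standard} if
\[
f^*T_X=\cO(2)\op\cO(1)^p\op\cO^{n-1-p}.
\]
Let $\cK$ be the space of standard members, $\rho\colon\cU\to\cK$ the universal $\PP^1$-bundle and $\mu\colon\cU\to X$ the evaluation. We write $\tilde C$ for a general fibre of $\rho$. The \emph{degree} of a sheaf always means its degree on $\tilde C$. The following facts are known, see \cite[Section 1]{Hw} and \cite[II.3]{Ko}.
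\begin{itemize}
\item The map $\mu$ is smooth and $T_\mu$ restricts to $\cO(-1)^p$ on the fibres of $\rho$. The tangent map $\tau\colon\cU\to\PP(T_X)$ is an immersion on the fibres of $\mu$. The affine tangent space of the image is the fibre of $\cO(2)\op\cO(1)^p$.
\item For general $x$, the tangent map on the space of all members through $x$ is the normalization of $\cC_x$ \cite{Ke,HM04}, and it is immersive exactly at the standard members \cite{Ar}. Hence, over a dense open set $X_{\rm gen}$, the map $\tau$ identifies $\cU$ with the family of scrolls.
\item A general member meets a given divisor transversally and avoids a given closed subset of codimension two. For general $x$, the members meeting a given closed subset of codimension three have codimension at least two in $\mu^{-1}(x)$.
\end{itemize}

Let us call a prime divisor of $\cU$ \emph{transversal} if it dominates $\cK$. The components of $\cC^D_x$ come from the transversal components of $\mu^{-1}(D)$.

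The generic scroll is the bundle of lines $\PP(E^*)\to\Gamma$, where $E$ has rank $p$ and $H^0(\Gamma,E)$ is the generic fibre of $\Omega_X$. Put $F=\omega_\Gamma^{-1}$. We extend the pullbacks of these bundles to $\cU$ as follows. Let $R\subset T_\mu$ be the saturated subsheaf tangent to the rulings and $F=T_\mu/R$. Let $E^*\subset\mu^*T_X$ be the saturated subsheaf spanned by the rulings. Near $\tilde C$ all of them are vector bundles.

\begin{lem}\label{L:limit}
We have $\deg F=-1$ and $\deg E=-(p+1)$. No component of $\cC^D_x$ is a cone. If some component spans $\PP(T_xX)$, then it is a smooth scroll and it is the entire flat limit of the scrolls at $x$.
\end{lem}

\begin{proof}
We use the argument of Mok \cite{Mok}. Along $\tilde C$, the second fundamental forms of the immersed fibres of $\mu$ give a morphism
\[
S^2T_\mu\ot T_\rho\longrightarrow f^*T_X/(\cO(2)\op\cO(1)^p)
\]
between trivial bundles, so they are constant. The base locus contains at most two hyperplanes and $R$ is one of them. Hence $R=\cO(-1)^{p-1}$ on $\tilde C$. Since $E^*/T_\rho=R\ot T_\rho$, we get the two degrees.

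It also follows that each component of $\cC^D_x$ has, at a general point, the second fundamental form of a smooth scroll. This form has base points and has no kernel, so the component is neither a cone nor the Veronese surface. If it spans, then its degree is at least $n-p=d$, which is the degree of the whole limit. By the classification of varieties of minimal degree \cite{EH} it is a smooth scroll. It has the Hilbert polynomial of the flat limit, so the two coincide.
\end{proof}

\begin{dfn}
A \emph{model} of the scroll structure consists of a big open set $X^\circ\subset X$, a flat conic bundle $\pi\colon\cP\to X^\circ$ with smooth total space and generic fibre $\Gamma$, and an extension of $E$ to a vector bundle on $\cP$, such that
\begin{enumerate}
\item $\pi_*E=\Omega_X$ and $R^1\pi_*E=0$;
\item the preimage in $S=\PP(E^*)$ of each prime divisor of $X^\circ$ is prime;
\item the birational map $\cU\dashrightarrow S$ is an isomorphism near $\tilde C$, and it identifies $E$ and $\omega_\pi^{-1}$ with the bundles $E$ and $F$ defined above.
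\end{enumerate}
\end{dfn}

We write $F=\omega_\pi^{-1}$ on $\cP$ as well, and we may assume $X_{\rm gen}\subset X^\circ$. The hyperplane bundle $H$ of $S$ corresponds to $T_\rho^*$, and its direct image on $\cP$ is $E$.

\section{Flat connections related to scroll structures}\label{S:flat}

Consider a model together with a line bundle $G$ on $\cP$ of one of two kinds:
\begin{itemize}
\item $k=2$: the map $\pi$ is smooth and $G$ has degree one on its fibres;
\item $k=3$: $G=F$.
\end{itemize}
Define
\[
U=\pi_*G,\qquad U'=\ker(\pi^*U\to G),\qquad Q^*=\pi_*(E\ot G^{-1}).
\]
The bundle $U$ has rank $k$, and there is the multiplication map
\begin{equation}\label{E:mult}
U\ot Q^*\longrightarrow\Omega_X .
\end{equation}
Over $X_{\rm gen}$ the product of two non-zero elements is non-zero.

For $k=2$ we allow $G$ to exist only locally over $X$, as an $N$-th root of a given line bundle of degree $-N$. These roots form a $\boldsymbol\mu_N$-gerbe, which extends to $X$ by purity, and $G$, $U$, $Q$ are then twisted sheaves. The twisting cocycle is constant, so jets and connections make sense. The gerbe is trivial on the members of $\cK$, since $N$ divides the degree, so splitting types make sense too. The twist will disappear in the course of the next proof.

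Let $\Sigma$ be the smooth surface obtained by pulling $\cP$ back to a general member of $\cK$. Intersection numbers are computed on $\Sigma$.

\begin{thm}\label{T:map}
Assume that $R^1\pi_*(E\ot G^{-1})=0$, that $Q$ has rank at least two, and that
\begin{equation}\label{E:num}
\deg G=-1,\qquad G^2=G\cdot F=-1,\qquad c_1(E)\cdot G=-(p+1).
\end{equation}
Then there are a vector space $V$ and a morphism $\varphi\colon X^\circ\to\Gr(k,V)$ such that $U$ and $Q$ are, after untwisting, the pullbacks of the tautological bundles, and $d\varphi^*$ is the multiplication \eqref{E:mult}. The general members of $\cK$ are mapped isomorphically onto lines.
\end{thm}

\begin{proof}
\textbf{1.} \emph{Splitting of $U$.} By the Grothendieck--Riemann--Roch theorem on $\Sigma$ we have $\deg\pi_!\mathcal G=\operatorname{ch}_2(\mathcal G)+\frac12c_1(\mathcal G)\cdot F$. Therefore
\begin{align*}
\deg U&=\tfrac12(G^2+G\cdot F)=-1,\\
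\deg Q^*&=\deg\Omega_X-c_1(E)\cdot G+\tfrac p2(G^2-G\cdot F)=-1 .
\end{align*}
Extend $U$, $Q$ and the bundle $\cV$ constructed below to reflexive sheaves on $X$. They are locally free outside a subset of codimension three, and all maps between them extend. Call a member of $\cK$ \emph{good} if it meets $X_{\rm gen}$ and avoids this subset. The generic point of every prime divisor of $S$ corresponds to a point of $\cU$ on a good curve. For divisors dominating $X$ this is the third fact of Section \ref{S:curves}, and for the others it follows from the definition of a model.

Let $f$ be good. The bundle $f^*Q^*$ has degree $-1$ and rank at least two, so it has a non-zero section. Multiplication by this section embeds $f^*U$ into $f^*\Omega_X$, which has no positive summand. Hence
\[
f^*U=\cO^{k-1}\op\cO(-1).
\]
Since $G$ has negative degree, the trivial summands extend the subbundle $U'$ to all good curves.

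\textbf{2.} \emph{The jet bundle.} A bundle which is trivial on the fibres of $\rho$ has a canonical connection $\nabla_\rho$ along them. For a local section $\sigma$ of $U^*$, the derivative $\nabla_\rho(\sigma|_{U'})$ is a section of $H\ot U'^*$ which is regular along all divisors of $S$. We obtain a first order differential operator
\[
U^*\longrightarrow\pi_*(E\ot U'^*)
\]
on $X^\circ$. Its symbol comes from the sequence $0\to G^{-1}\to\pi^*U^*\to U'^*\to0$ tensored with $E$. Thus the symbol is surjective with kernel $Q^*\subset\Omega_X\ot U^*$, embedded by \eqref{E:mult}. Let $\cV\subset J^1U^*$ be the bundle of jets killed by the operator. It has degree zero, because
\begin{equation}\label{E:V}
0\to Q^*\to\cV\to U^*\to0
\end{equation}
is exact on $X^\circ$.

We claim that $f^*\cV$ is trivial for each good $f$. The image of $f^*\cV\to J^1(f^*U^*)$ lies in the subbundle of jets whose component in $U'^*$ is constant. This subbundle is
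\begin{equation}\label{E:hol}
J^1\cO(1)\op\cO^{k-1}=H^0(f^*U^*)\ot\cO .
\end{equation}
The kernel maps to $f^*(\Omega_X\ot U^*)$ and lies generically in $f^*Q^*$. Evaluation on a non-zero section of $f^*U$ therefore embeds it into $f^*\Omega_X$. So neither the image nor the kernel has a positive summand. Their degrees add up to zero, hence both are trivial, and so is $f^*\cV$.

\textbf{3.} \emph{The connection.} For a local section $\sigma$ of $\cV$, the derivative $\nabla_\rho(\mu^*\sigma)$ is a section of $H\ot\cV$ which is regular along all divisors of $S$. As $\pi_*E=\Omega_X$, it is a section of $\Omega_X\ot\cV$. This defines a holomorphic connection on $\cV$ over $X^\circ$.

Such a connection is trivial, cf.\ \cite{BdS}. Indeed, through a general point there is a very free rational curve $g\colon\PP^1\to X^\circ$. The bundle $g^*\operatorname{End}\cV$ has a connection, so it is trivial, while $g^*\Omega^2_X$ is negative. Hence the curvature vanishes. Since $X^\circ$ is simply connected, $\cV$ is the tensor product of a vector space $V^*$ and a flat, possibly twisted, line bundle. We remove the latter by tensoring $G$ with it.

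Now \eqref{E:V} defines $\varphi\colon X^\circ\to\Gr(k,V)$. This map extends meromorphically to $X$, so it is algebraic. It sends general members onto lines because $\deg U^*=1$.

\textbf{4.} \emph{The differential.} Let $\sigma\in V^*$ have the value $q\in Q^*_x$ at a general point $x$. On a general curve through $x$ it gives a global section of \eqref{E:hol}, which is the one-jet of the image of $\sigma$ in $f^*U^*$. So the derivative of this image in the direction $\alpha$ of the curve is $q(\alpha)$, where $q$ is viewed in $\Omega_X\ot U^*$. These directions span $T_xX$, and so $d\varphi^*$ is \eqref{E:mult}.
\end{proof}

The next lemma will identify $X$ with the image. The lifting of curves is the same as in the Cartan--Fubini theorem \cite{HM01}.

\begin{lem}\label{L:iso}
Let $Z\subset\PP^M$ be a normal variety with class group $\Z$ and simply connected smooth locus. Let $\varphi\colon X^\circ\to Z$ be an \'etale map sending general members of $\cK$ isomorphically onto lines. Assume that, for general $x$, it identifies $\cC_x$ with the variety of all lines through $\varphi(x)$. Then $X\simeq Z$.
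\end{lem}

\begin{proof}
Let $e$ be the degree of $\varphi$ and let $\ell$ be a general line through a general point $z$. Each of the $e$ preimages of $z$ lies on a lift of $\ell$ contained in $X^\circ$, and these lifts are disjoint. The points with $e$ preimages form an open set over which $\varphi$ is a finite covering. This set contains $\ell$, so it meets every divisor and it is big. Hence $e=1$. Now $X$ and $Z$ have isomorphic big open subsets, and both are the $\operatorname{Proj}$ of the section ring of $\cO(1)$ on this subset.
\end{proof}

\section{Scroll structures without splitting}\label{S:nosplit}

\begin{thm}\label{T:linear}
Let $X$ have a scroll structure of type $(p,d)$ with $d\le p+4$. If it spans along all divisors and splits along none, then $X$ is a linear section of $\Gr(2,d+2)$ of codimension $d-p$.
\end{thm}

For $d=p$ and $d=p+1$ this is contained in \cite{Mok} and \cite{HL21}. The case needed for $\CG$ is $d=p+4=6$.

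\begin{proof}
By Lemma \ref{L:limit} the scrolls form a smooth family over a big open set. This gives a model with $\pi$ smooth and $E$ ample on the fibres. Take for $G$ a root of order $2(p+2)$ of $F^{p+2}\ot\pi^*K_X$. It has degree $1$ on the fibres of $\pi$ and degree $-1$ on $\tilde C$. The section $\tilde C\subset\Sigma$ has self-intersection $\deg F=-1$, so $G$ is numerically equivalent to $\tilde C$ on $\Sigma$. Thus \eqref{E:num} follows from Lemma \ref{L:limit}.

Theorem \ref{T:map} yields $\varphi\colon X^\circ\to\Gr(2,V)$ with $\dim V=m=d+2$. Put $L=\det U^*$. As $E$ is ample on the fibres, \eqref{E:mult} is surjective and $\varphi$ is an immersion. Its conormal bundle $N^*$ has rank $c=d-p$ and degree $-(d+2)+(p+2)=-c$. Hence $N^*\ot L$ has degree zero.

Let $\cA'\subset\Lambda^2V^*\ot\cO$ be the bundle of the forms which vanish to second order on $X$ at the given point. It is an extension of $N^*\ot L$ by $\Lambda^2Q^*$. Such a form vanishes on the lines through the point, so its Hessian is a quadric containing the scroll. On $\Lambda^2Q^*$ the Hessian gives the $2\times2$ minors of \eqref{E:mult}, and this is an isomorphism onto the space of quadrics containing the scroll \cite{EH}. Therefore the kernel of the Hessian in $\cA'$ is isomorphic to $N^*\ot L$. Being a subbundle of degree zero in a trivial bundle, it is a constant subspace $\cA\subset\Lambda^2V^*$ of dimension $c$.

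Let $Z\subset\Gr(2,V)$ be the linear section defined by $\cA$. Its equations have independent differentials along $\varphi(X^\circ)$, so $\varphi\colon X^\circ\to Z$ is \'etale. The lines through $\varphi(x)$ correspond to the tangent vectors of rank one, that is, to the points of the scroll. It remains to check the assumptions on $Z$ in Lemma \ref{L:iso}.

Let $\Theta\subset\PP(V)$ be the union of the kernels of the non-zero forms in $\cA$. For $x\in X^\circ$ the line $\PP(U_x)$ misses $\Theta$, since the kernel of \eqref{E:mult} contains no decomposable tensor. When $x$ runs through a general member of $\cK$, these lines fill a plane. Hence $\dim\Theta\le m-4$. The set $Z_\Theta\subset Z$ of the lines contained in $\Theta$ therefore has dimension at most
\[
2\dim\Theta-2\le2m-10=n+c-6\le n-2 .
\]
The pairs $(v,U)$ with $U\in Z$ and $v\in\PP(U)\setminus\Theta$ form a $\PP^p$-bundle $Y$ over $\PP(V)\setminus\Theta$. So $Z\setminus Z_\Theta$ is smooth and irreducible of dimension $n$. All components of $Z$ have dimension at least $n$, hence $Z$ is an irreducible normal complete intersection.

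Finally, $Y$ is open in the $\PP^1$-bundle $\PP(U)$ over $Z\setminus Z_\Theta$. Its complement is finite over a proper closed subset of the base, so $Y$ is big. Since $Y$ is simply connected and $\Pic Y=\Z^2$, the variety $Z\setminus Z_\Theta$ is simply connected and has the Picard group $\Z$. Lemma \ref{L:iso} applies.
\end{proof}

\begin{rem}\label{R:converse}
Conversely, a general linear section $Z$ with $p\ge2$ has the properties assumed in the theorem. Consider the triples $(\omega,v,U)$ with $\omega\in\PP(\cA)$, $U\in Z$, $v\in\PP(U)$ and $\omega(v,\cdot)=0$. They depend on
\[
(c-1)+(m-1)+(m-2)-(m-1)-(c-1)=n-p
\]
parameters. Away from the corresponding points $U$, the lines through $U$ form a smooth linear section of $\PP^1\times\PP^{d-1}$, which is a scroll spanning the tangent space. For $p=2$ and $d=6$, the general such section is $S(3,3)$.
\end{rem}

\section{Sextic scroll structures with splitting}\label{S:split}

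In this section the VMRT is $S(3,3)$, so that $n=8$, $p=2$, and $E$ is $\cO(3)^2$ on the geometric generic conic.

\subsection{The Wronskian}
Let $D\subset X$ be a prime divisor, $\kappa$ the algebraic closure of $\C(D)$, and $O=\kappa[[t]]$ the completed strict henselization of $\cO_{X,D}$. Over the fraction field $K$ of $O$, the conic $\Gamma$ is a projective line with a coordinate $b$, and
\[
H^0(\Gamma_K,E)=K[b]_{\le3}\op K[b]_{\le3}.
\]

Each geometric component of a transversal divisor over $D$ defines a valuation of $K(b)$. Its value group is $\Z$, because $\mu$ is smooth. Its residue field is transcendental over $\kappa$, because the limits of the rulings sweep out a surface, namely the corresponding component of $\cC^D_x$. Hence it is the Gauss valuation $v(\sum a_ib^i)=\min\ord_ta_i$ for a suitable coordinate $b$. We call these the \emph{transversal valuations} over $D$. Different components of $\cC^D_x$ give different valuations.

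The Gauss valuations are the vertices of the tree of $PGL_2(K)$, see \cite{Se}. Two vertices at distance $m$ belong to coordinates $b$ and $t^mb$, for a suitable $b$.

Let $\Lambda\subset H^0(\Gamma_K,E)$ be an $O$-lattice and let $v$ be the Gauss valuation of a coordinate $b'$. Express a basis of $\Lambda$ in a basis of the $\cO_v$-module generated by $\Lambda$. The derivatives of orders $0,\dots,3$ with respect to $b'$ form an $8\times8$ matrix with entries in $\cO_v$. The valuation $w(\Lambda,v)\ge0$ of its determinant does not depend on the choices.

\begin{lem}\label{L:wronskian}
If $v_1$ and $v_2$ are at distance $m$, then
\[
w(\Lambda,v_1)+w(\Lambda,v_2)\ge8m .
\]
\end{lem}

\begin{proof}
Let $v_1$ and $v_2$ belong to $b$ and $t^mb$. Let $f_1,\dots,f_8$ be a basis of $\Lambda$, and let $\delta\in K$ be the determinant of its matrix of coefficients. Write
\[
f_j\we f_l=\sum_{i=0}^6g^{(i)}_{jl}\,b^i,\qquad e_a=\min_{j,l}v_a(f_j\we f_l)\quad(a=1,2).
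\]
In the standard frame and the coordinate $b$, the Wronskian is a non-zero constant multiple of $\delta$. A change of frame enters through the fourth power of its determinant, and a rescaling of the coordinate through the twelfth power. Thus
\[
w(\Lambda,v_1)=\ord_t\delta-4e_1,\qquad w(\Lambda,v_2)=\ord_t\delta-4e_2-12m .
\]
For a linear form $\lambda$ on sextics with $\lambda(b^i)=\lambda_i$, the skew form $\lambda(f\we f')$ has the Hankel matrix $(\lambda_{r+s})$ as its off-diagonal block in the monomial basis. Therefore
\[
\Pf\Bigl(\sum_i\lambda_i\,g^{(i)}_{jl}\Bigr)=\pm\,\delta\cdot\det(\lambda_{r+s})_{0\le r,s\le3}.
\]
The coefficient of $\lambda_0\lambda_2\lambda_4\lambda_6$ on the right is $\pm\delta$. On the left it is a sum of products $g^{(0)}g^{(2)}g^{(4)}g^{(6)}$. We have $\ord_tg^{(i)}\ge e_1$ and $\ord_tg^{(i)}\ge e_2+im$. Using the first bound for $i=0,2$ and the second for $i=4,6$, we obtain $\ord_t\delta\ge2e_1+2e_2+10m$. The claim follows.
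\end{proof}

\begin{prop}\label{P:model}
Suppose that there are at least two transversal valuations over some prime divisor $D$. Then $D$ has degree one, and there is a model with the following properties.
\begin{enumerate}
\item Outside $D$ the fibres of $\pi$ are smooth and $E$ restricts to $\cO(3)^2$.
\item Over $D$ the fibres consist of two lines, which are exchanged by the monodromy, and $E$ restricts to $\cO(1)\op\cO(2)$ on each.
\end{enumerate}
In particular, the structure splits along $D$ and spans along all divisors.
\end{prop}

\begin{proof}
The determinant of the map from $\Omega_X$ to the three-jets of $E$ along $\Gamma$ is a rational section $W$ of
\[
\det T_X\ot(\det E)^4\ot F^{-12}
\]
on $\cU$. By Lemma \ref{L:limit} this line bundle has degree $4-12+12=4$. The section is invertible over the generic point of $X$. Its order along a transversal divisor $\cD$ lying over a divisor of $X$ is $w(\Omega_X\ot O,v)$, for any valuation $v$ coming from $\cD$. Thus
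\begin{equation}\label{E:four}
\sum_{\cD}\ord_{\cD}(W)\,(\cD\cdot\tilde C)=4,
\end{equation}
where all orders are non-negative and all intersection numbers are positive.

Let $v_1\ne v_2$ be any two transversal valuations over $D$. Lemma \ref{L:wronskian} and \eqref{E:four} force $w=4$ for both of them, and their distance is one. Moreover, they come from the same divisor $\cD$, we have $\cD\cdot\tilde C=1$, and $W$ has order zero along all other transversal divisors. Hence $\cD$ is the only transversal divisor over $D$, and $\deg D=1$. A tree has no triangles, so there are exactly two transversal valuations over $D$. They are conjugate under the Galois group of $\C(D)$, since $\cD$ is prime.

Over any other prime divisor we have $w=0$. Then the eight sections have independent three-jets in the limit, so the limit surface spans $\PP^7$. By Lemma \ref{L:limit} it is a smooth scroll. No section of $E$ vanishes to order four at a general point, so it is $S(3,3)$.

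Let us construct the model at $D$. The sections of $\omega_\Gamma^{-1}$ which are regular along $\cD$ form a lattice over $\cO_{X,D}$. Over $O$ it has the basis
\[
u_0=\partial_b,\qquad u_1=b\,\partial_b,\qquad u_2=tb^2\partial_b .
\]
It embeds $\Gamma$ as the conic $u_0u_2=tu_1^2$. This is a regular model whose special fibre consists of the two conjugate lines belonging to $v_1$ and $v_2$.

Extend $E$ as the reflexive hull of the sheaf generated by $\Omega_X$. It is locally free, the model being regular of dimension two. By symmetry it has degree three on each line, and there it is generically generated by sections. The splitting $\cO\op\cO(3)$ would make the corresponding component of $\cC^D_x$ a cone, which is excluded by Lemma \ref{L:limit}. So the splitting is $\cO(1)\op\cO(2)$, and $R^1\pi_*E=0$.

The lattice $\Lambda=\pi_*E\ot O$ contains $\Omega_X\ot O$ and generates the same modules at $v_1$ and $v_2$. If $l$ is the length of the quotient, then $w(\Lambda,v_a)=4-l$ for $a=1,2$. Lemma \ref{L:wronskian} gives $l=0$, so $\pi_*E=\Omega_X$.

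These data extend over a big open subset of $X$. Every transversal divisor of $\cU$ is mapped onto a divisor of $S$, so $\cU\dashrightarrow S$ is an isomorphism near $\tilde C$, and we have a model. Over a general point of $D$, the fibre of $S$ is embedded as a union of two cubic scrolls which spans $\PP^7$.
\end{proof}

\subsection{The four-form}

\begin{thm}\label{T:cayley}
If there are at least two transversal valuations over some prime divisor $D$, then $X\simeq\CG$.
\end{thm}

\begin{proof}
Take the model of Proposition \ref{P:model} and put $L=\cO(D)$ and $G=F$. The bundles $\det E$ and $F^3$ agree on the generic fibre, and the preimages of prime divisors are prime, so they differ by a power of $L$. They have the same degree, hence
\begin{equation}\label{E:det}
\det E=F^3 .
\end{equation}
The surface $\Sigma$ has exactly one singular fibre, so $F^2=-1$ and \eqref{E:num} holds. On each component of a fibre $E\ot F^{-1}$ is globally generated, so its $R^1\pi_*$ vanishes, and $Q$ has rank four. Theorem \ref{T:map} gives
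\[
\varphi\colon X^\circ\to\Gr(3,V),\qquad\dim V=7,\qquad\det U^*=L .
\]
At a general point $x$ the scroll is $\PP(A)\times\PP(B)$, with $\dim A=\dim B=2$, and $d\varphi^*$ is the multiplication
\[
H^0(\cO(0,2))\ot H^0(\cO(1,1))\longrightarrow H^0(\cO(1,3)).
\]
In other words, $d\varphi$ sends $\alpha=a\ot b^3$ to $b^2\ot y(\alpha)$, where $y(\alpha)=a\ot b\in Q_x$.

\textbf{1.} \emph{The pairs $(u,u')$ with $u,u'\in U_x$ and $x\in X^\circ$ are dense in $V\times V$.} It suffices that $T_xX\to Q_x\op Q_x$, $\alpha\mapsto(d\varphi(\alpha)u,d\varphi(\alpha)u')$, is surjective for general $u,u'$. The dual map is $(q,q')\mapsto uq+u'q'$. It is injective if the quadrics $u$ and $u'$ are coprime, since $q$ and $q'$ are linear in $b$.

\textbf{2.} \emph{The kernel $N^*$ of $d\varphi^*$ satisfies $N^*\ot L\simeq Q$ on a big open set.} We have $N^*=\pi_*(E\ot F^{-1}\ot U')$ and $U'^*=U'\ot F\ot L$. Tensor the sequence $0\to F^{-1}\to\pi^*U^*\to U'^*\to0$ with $E\ot F^{-2}$. By \eqref{E:det} and relative duality, the connecting homomorphism is a map
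\[
N^*\ot L\longrightarrow R^1\pi_*E^*=Q .
\]
It is generically an isomorphism, because $E\ot F^{-2}=\cO(-1)^2$ on the smooth fibres. Moreover,
\[
\deg N^*\ge\deg(U\ot Q^*)-\deg\Omega_X=-3,
\]
and so $\deg(N^*\ot L)\ge1=\deg Q$. Hence the determinant of the map vanishes along no divisor.

\textbf{3.} \emph{We have $H^0(X^\circ,Q)=V$ and $h^0(X,L)\le28$.} Here we use the familiar estimate by leading terms, cf.\ \cite{FH}. If a section satisfies a linear differential equation, then its leading homogeneous term $P$ at a general point satisfies the symbol equation.

On a general member of $\cK$ we have $Q=\cO(1)\op\cO^3$, and a section is constant modulo $\cO(1)$. Thus $\partial_\alpha P\in\C\,y(\alpha)$ for $\alpha$ in the cone over the scroll. If $\deg P=1$, then $P$ is a map $\cO(-1,-3)\to\cO(-1,-1)$, and these form a space of dimension three. If $\deg P\ge2$, then $\partial_\alpha\partial_{\alpha'}P$ lies in $\C y(\alpha)\cap\C y(\alpha')=0$ for general $\alpha,\alpha'$, so $P=0$. Hence $h^0(Q)\le4+3$. The map $V\to H^0(Q)$ is injective, as no non-zero $u\in U_x$ is killed by all $d\varphi(\alpha)$.

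A section of $L$ has degree one on the members of $\cK$, so $\partial_\alpha^2P=0$. If $\deg P=j$, then the polarization $P(a_1\ot b_1^3,\dots,a_j\ot b_j^3)$ vanishes whenever two of the $b_i$ coincide. Dividing it by the Vandermonde determinant of the $b_i$, we get an element of $\Lambda^j(A\ot S^{4-j}B)^*$. The dimensions of these spaces are $1,8,15,4$ for $j=0,1,2,3$, and nothing remains for $j\ge4$. Their sum is $28$.

\textbf{4.} \emph{Construction of $\Phi$.} By the previous step, the kernel $\cA$ of $\Lambda^3V^*\to H^0(X,L)$ has dimension at least $35-28=7$. Taking the differential along the image of $\varphi$ gives
\[
\cA\longrightarrow H^0(N^*\ot L)=H^0(Q)=V .
\]
A form $\psi$ in the kernel of this map satisfies $\psi(u,u',\cdot)=0$ for all $u,u'\in U_x$, so $\psi=0$ by step 1. Hence the map is an isomorphism. Write its inverse as $v\mapsto\Phi(v,\cdot,\cdot,\cdot)$.

For $u\in U_x$ the corresponding section of $Q$ vanishes at $x$. This means that $\Phi(u,u',u'',\cdot)=0$ for all $u,u',u''\in U_x$. In particular, $\Phi(u,u,u',\cdot)=0$ on a dense subset of $V\times V$. Thus $\Phi$ is a four-form, and $\varphi$ maps $X^\circ$ into the zero locus $Z(\Phi)\subset\Gr(3,V)$ considered in the appendix.

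\textbf{5.} \emph{Conclusion.} At a general point, $\Phi$ induces skew forms $\Phi_\xi$ on $Q_x=A\ot B$, depending linearly on $\xi\in U_x^*=S^2B$. They are not all zero, as they give the isomorphism of step 2. The tangent vectors $b^2\ot y(\alpha)$ show that $A\ot b$ lies in the kernel of $\Phi_{b^2}$. Hence $\Phi_{b^2}$ is a multiple of $\epsilon\ot(b\we\cdot)^2$, where $\epsilon$ spans $\Lambda^2A^*$, and the factor is constant by degree. So $U_x$ is a nondegenerate point of $Z(\Phi)$, and Lemma \ref{L:form} applies.

In the second case of that lemma the conic $\Gamma$ is constant, so $\pi$ has a rational section. Over the generic point of $D$ this section would meet exactly one of the two lines, which is impossible as they are conjugate. Therefore $Z(\Phi)=\CG$. Both $X$ and $\CG$ have anticanonical degree four on the lines, so the Jacobian of $\varphi\colon X^\circ\to\CG$ is a non-zero constant. Lemma \ref{L:iso} finishes the proof.
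\end{proof}

\section{The recognition theorem}\label{S:main}

\begin{thm}\label{T:main}
Let $X$ be a Fano manifold of Picard number one with a family of minimal rational curves whose VMRT at a general point is projectively equivalent to $S(3,3)\subset\PP^7$. The following conditions are equivalent:
\begin{enumerate}
\item $X$ is isomorphic to the Cayley Grassmannian;
\item the scroll structure splits along some prime divisor;
\item the conic $\Gamma$ of rulings is ramified along some prime divisor.
\end{enumerate}
If they fail and the structure spans along all prime divisors, then $X$ is a linear section of $\Gr(2,8)$ of codimension four.
\end{thm}

\begin{proof}
If the structure splits along $D$, then there are two transversal valuations over $D$. The same holds if $\Gamma$ is ramified along $D$. Indeed, there is at least one, since $D$ has positive degree. If there were only one, it would be Galois invariant, and the sections of $\omega_\Gamma^{-1}$ which are regular at it would embed $\Gamma$ as a smooth conic over $\cO_{X,D}$.

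So each of (2) and (3) implies (1) by Theorem \ref{T:cayley}, and (3) implies (2) by Proposition \ref{P:model}. On $\CG$ a family with two-dimensional VMRT has anticanonical degree four, so it is the family of lines. Hence (1) implies (3) by Lemma \ref{L:ram}. The last statement is Theorem \ref{T:linear}.
\end{proof}

\begin{cor}
Let $X$ be as above and let $H^3(X,\Z)$ be torsion free. Then $X\simeq\CG$ if and only if $\Gamma$ has no point over $\C(X)$.
\end{cor}

\begin{proof}
A conic with a rational point is unramified. Conversely, by purity, the class of an everywhere unramified conic lies in the Brauer group of $X$. For a Fano manifold this group is the torsion of $H^3(X,\Z)$.
\end{proof}

\begin{rem}
Both alternatives of Theorem \ref{T:main} occur among the structures which span along all divisors, by Proposition \ref{P:model} and Remark \ref{R:converse}. Any further example would have an unramified conic $\Gamma$ and a divisor $D$ for which $\cC^D_x$ is an irreducible surface contained in a hyperplane. Our arguments do not exclude this.
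\end{rem}

\section{Appendix --- Four-forms in dimension seven}

We add the proofs of two facts about the model. The normal form is classical, and the lines on $\CG$ are described in \cite{BM}.

Let $\dim V=7$ and $\Phi\in\Lambda^4V^*$. Define $Z(\Phi)\subset\Gr(3,V)$ by the equations $\Phi(u,u',u'',\cdot)=0$. At a point $U\in Z(\Phi)$, with $Q=V/U$, the form induces a map $\Lambda^2U\to\Lambda^2Q^*$. Identifying $\Lambda^2U$ with $U^*$ up to scale, we write it as $\xi\mapsto\Phi_\xi$. The tangent space of $Z(\Phi)$ is the kernel $T$ of
\[
U^*\ot Q\to Q^*,\qquad\xi\ot y\mapsto\Phi_\xi(y,\cdot).
\]
The equations are linear in the Pl\"ucker coordinates, so the lines through $U$ correspond to the decomposable tensors in $T$.

We call $U$ \emph{nondegenerate} if the conic $\Pf(\Phi_\xi)=0$ is smooth. Then the $\Phi_\xi$ are the self-dual forms of a conformal structure on $Q$. Equivalently, $Q=A\ot B$, $U^*=S^2B$ and $\ker\Phi_{b^2}=A\ot b$. So the lines through $U$ form the scroll $S(3,3)$, and its rulings are parametrized by the Pfaffian conic.

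\begin{lem}\label{L:form}
Let $U\in Z(\Phi)$ be nondegenerate. Then one of the following holds:
\begin{enumerate}
\item $\Phi$ lies in the open orbit of $GL(V)$, so that $Z(\Phi)\simeq\CG$;
\item in some affine chart $\Hom(U,Q)$ the locus $Z(\Phi)$ is the linear subspace $T$, so that the scroll of lines is constant on it.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a splitting $V=U\op Q$. In suitable coordinates $x^i$ on $U$,
\[
\Phi=\tfrac12\sum\varepsilon_{ijk}\,x^i\we x^j\we\omega_k+\sum x^i\we\psi_i+\nu\operatorname{vol}_Q,
\]
where the $\omega_k$ are the forms of a quaternionic triple $I_1,I_2,I_3$ on $Q$, and $\psi_i\in\Lambda^3Q^*$. A change of splitting $x^j\mapsto x^j+a^j$, with $a^j\in Q^*$, changes the Hodge dual of $\psi_i$ by $\pm\sum\varepsilon_{ijk}I_ka^j$. If these three sums vanish, then $I_ja^j=-I_ka^k$ for all $j\ne k$, and so all $a^j$ vanish. Thus the change is a bijective linear map between spaces of dimension twelve, and we may assume $\psi_i=0$.

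If $\nu\ne0$, a rescaling of $U$ and $Q$ turns $\Phi$ into the standard coassociative form. If $\nu=0$, then the four equations of $Z(\Phi)$ obtained by taking the last argument in $Q$ are linear on $\Hom(U,Q)$. They define $T$, and they imply the remaining equations.
\end{proof}

\begin{lem}\label{L:ram}
The VMRT of $\CG$ is $S(3,3)$, and its conic of rulings is ramified along a hyperplane section.
\end{lem}

\begin{proof}
The coassociative form has a nondegenerate point, so a general point of $\CG$ is nondegenerate. The Pfaffian conics form a section of $S^2U\ot\cO(1)$, whose discriminant is a non-zero section of $\cO(1)$. It vanishes simply along a prime divisor $D$, so the conic is a pair of distinct lines at a general point of $D$. We have to show that the monodromy exchanges them.

By \cite{Ma}, the group $G_2$ has three orbits on $\CG$, of dimensions $8$, $7$ and $5$. The invariant quadratic form of $V$ has rank $3$, $1$ and $0$, respectively, on the corresponding subspaces $U$. The second orbit is dense in $D$.

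Let $0,\pm\epsilon_1,\pm\epsilon_2,\pm\epsilon_3$ be the weights of $V$. The subspace $U=\langle e_0,e_{\epsilon_1},e_{-\epsilon_2}\rangle$ belongs to $\CG$, since $\epsilon_2-\epsilon_1$ is not a weight, and it lies in the second orbit. Its conic is invariant under the maximal torus, so it has the equation $e_{\epsilon_1}\cdot e_{-\epsilon_2}=0$. The element of the Weyl group which exchanges $\epsilon_1$ and $-\epsilon_2$ fixes $U$ and exchanges the two lines. Since $G_2$ is connected, so is the double covering of the orbit formed by these lines.
\end{proof}

\end{document}
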